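\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\uX}{\underline{X}}
\newcommand{\FMC}{\widehat{F}_{\mathrm{MC}}}
\newcommand{\FML}{\widehat{F}_{\mathrm{ML}}}

\title{\bf A short error analysis of multilevel Wiener--Hopf Monte Carlo simulation for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferreiro-Castilla, Kyprianou, Scheichl and Suryanarayana \cite{FKSS} obtained convergence rates for the Wiener--Hopf Monte Carlo method and its multilevel version, applied to Lipschitz functions of a square-integrable L\'evy process and its supremum. We give a short, self-contained proof of their main theorem under the same assumptions. Every sample, fine or coarse, is the value of one payoff process at an independent time. A single pathwise inequality for that process gives the bias and all the variances, and only the first two moments of the times are needed. The sample sizes are explicit, so no abstract complexity theorem is used. The argument also covers the modified algorithm of \cite{FKSS}.
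\end{abstract}

\section{Introduction}

Many questions in mathematical finance and insurance lead to an expectation $\E[F(X_t,\oX_t)]$, where $X$ is a L\'evy process, $\oX_t=\sup_{u\le t}X_u$, and $t>0$ is fixed. The price of a lookback option is a standard example; see Cont and Tankov \cite{CT}. The law of $(X_t,\oX_t)$ is seldom explicit, so such expectations are often estimated by simulation.

Most schemes follow the path along a grid, and they can be accelerated by the multilevel method of Giles \cite{Giles}. For L\'evy processes this was carried out by Dereich and Heidenreich \cite{DH}, Dereich \cite{D}, and Giles and Xia \cite{GX}. The Wiener--Hopf Monte Carlo (WHMC) method of Kuznetsov et al.\ \cite{KKPS} uses a Poisson grid, as in the maturity randomisation of Carr \cite{Carr}. It samples the position and the supremum exactly, at a gamma distributed time close to $t$. Ferreiro-Castilla et al.\ \cite{FKSS} constructed its multilevel version (MLWH) by thinning the grid.

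The main result of that paper, \cite[Theorem 4.6]{FKSS}, concerns square-integrable $X$ and Lipschitz $F$. At expected cost $\mathcal O(\nu)$, the root mean square error is $\mathcal O(\nu^{-1/6})$ for WHMC and $\mathcal O(\nu^{-1/4})$ for MLWH. For paths of bounded variation these bounds become $\mathcal O(\nu^{-1/4})$ and $\mathcal O(\nu^{-1/3})$. We give a simpler proof of this theorem, including its assertions on bias, level variance and cost. The proof rests on two observations. First, the coarse sample produced by thinning is the fine walk read at a random index. Second, over any time interval the payoff $F(X_u,\oX_u)$ changes by at most twice the largest displacement of $X$ during that interval, so the supremum needs no analysis of its own.

The closest earlier work is \cite{FKSS} itself. From it we keep the idea of controlling the error by the distance between the random horizon and $t$, as well as the use of Doob's inequality. The embedding of the whole Wiener--Hopf walk in the path of $X$ comes from \cite{KKPS} and from Ferreiro-Castilla and van Schaik \cite{FvS}. The variance of the gamma horizon is used by Ferreiro-Castilla, Kyprianou and Scheichl \cite{FKS} to analyse an Euler scheme on a Poisson grid. Our sample sizes follow the allocation rule of \cite{Giles}. Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo \cite{GMU}, who give a faster algorithm for processes whose increments can be sampled, describe the WHMC error informally as the fluctuation of $X$ between the two horizons, and quote its bounds from \cite{FKSS}. We know of no other proof of the theorem.

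Sections \ref{sec:prelim} and \ref{sec:ml} define the two estimators and express their samples through the payoff process. Section \ref{sec:analysis} proves one lemma and deduces the main theorem from it. Section \ref{sec:T} applies the same lemma to the second random horizon considered in \cite{FKSS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{L\'evy processes and the Wiener--Hopf factorisation}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. Write $\oX$ and $\uX$ for its running supremum and infimum. Let $\mathbf e(q)$ be an exponential time of rate $q>0$, independent of $X$. According to the Wiener--Hopf factorisation \cite[Chapter VI]{Bertoin}, the variables $\oX_{\mathbf e(q)}$ and $X_{\mathbf e(q)}-\oX_{\mathbf e(q)}$ are independent, and the second has the law of $\uX_{\mathbf e(q)}$.

The assumptions are those of \cite{FKSS}.
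\begin{itemize}
\item[(A1)] $\int_{|x|\ge1}x^2\,\Pi(\mathrm dx)<\infty$.
\item[(A2)] $F:\R\times[0,\infty)\to\R$ satisfies $|F(x,y)-F(x',y')|\le|x-x'|+|y-y'|$.
\item[(A3)] One draw of $\oX_{\mathbf e(q)}$ or of $\uX_{\mathbf e(q)}$ has a cost bounded uniformly in $q$.
\end{itemize}
As usual, an arithmetic operation, a coin toss and an evaluation of $F$ also have bounded cost.

We recall two standard facts \cite[Sections 19, 21 and 25]{Sato}. Under (A1), the numbers $\mu=\E[X_1]$ and $v=\V[X_1]$ are finite, where $\V$ denotes variance, and $X_u-\mu u$ is a martingale with variance $vu$. If moreover the paths have bounded variation, then $X$ is a linear drift $du$ plus the sum of its jumps. Its total variation over an interval of length $h$ then has mean $wh$, where
\[
w=|d|+\int_{\R}|x|\,\Pi(\mathrm dx)<\infty .
\]

We fix $t>0$ and work throughout with the \emph{payoff process}
\[
Y_u=F(X_u,\oX_u),\qquad u\ge0 .
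\]
We write $\|\cdot\|_2$ for the $L^2$ norm. The root mean square error of an estimator $\widehat F$ of $\E[Y_t]$ is $e(\widehat F)=\|\widehat F-\E[Y_t]\|_2$.

\subsection{The Wiener--Hopf Monte Carlo method}

Let $S_1,I_1,S_2,I_2,\dots$ be independent, with each $S_k$ distributed as $\oX_{\mathbf e(q)}$ and each $I_k$ as $\uX_{\mathbf e(q)}$. The Wiener--Hopf walk of rate $q$ is defined by $V_0=J_0=0$ and
\begin{equation}\label{walk}
V_k=V_{k-1}+S_k+I_k,\qquad J_k=\max\{J_{k-1},\,V_{k-1}+S_k\}.
\end{equation}
Take $q=n/t$ and put $F^n=F(V_n,J_n)$. The WHMC estimator $\FMC$ is the average of $M$ independent copies of $F^n$. With the bias denoted by $b(n)=|\E[F^n]-\E[Y_t]|$, we have
\begin{equation}\label{mseMC}
e(\FMC)^2=\frac{\V[F^n]}{M}+b(n)^2 .
\end{equation}

Errors and expected costs depend only on the law of the steps, so we may construct the steps from $X$, as in \cite{KKPS,FvS}. Let $0=T_0<T_1<\cdots$ be the arrival times of a Poisson process of rate $q$, independent of $X$, and set
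\[
S_k=\sup_{T_{k-1}\le u\le T_k}X_u-X_{T_{k-1}},\qquad I_k=X_{T_k}-X_{T_{k-1}}-S_k .
\]
The pairs $(S_k,I_k)$ are i.i.d.\ because $X$ has stationary independent increments, and each has the required law by the Wiener--Hopf factorisation. Induction in \eqref{walk} gives $(V_k,J_k)=(X_{T_k},\oX_{T_k})$. Hence
\begin{equation}\label{embed}
F(V_k,J_k)=Y_{T_k}\qquad\text{for all }k\ge0 .
\end{equation}
In particular, $F^n=Y_{T_n}$. Here $T_n$ is a sum of $n$ independent exponential variables of mean $t/n$. It therefore has mean $t$ and variance $t^2/n$, so that
\begin{equation}\label{clock}
\|T_n-t\|_2=t\,n^{-1/2}.
\end{equation}

\section{Multilevel Wiener--Hopf Monte Carlo simulation}\label{sec:ml}

\subsection{The multilevel estimator}

Fix integers $n_0\ge1$ and $s\ge2$, and let $n_\ell=n_0s^\ell$. Put $Z_0=F^{n_0}$ and $Z_\ell=F^{n_\ell}-F^{n_{\ell-1}}$ for $\ell\ge1$, where the two terms of $Z_\ell$ are coupled as described below. The MLWH estimator is
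\[
\FML=\sum_{\ell=0}^L\frac1{M_\ell}\sum_{i=1}^{M_\ell}Z_\ell^{(i)},
\]
where all the $Z_\ell^{(i)}$ are independent and $Z_\ell^{(i)}$ has the law of $Z_\ell$. Its mean telescopes to $\E[F^{n_L}]$, and so
\begin{equation}\label{mseML}
e(\FML)^2=\sum_{\ell=0}^L\frac{\V[Z_\ell]}{M_\ell}+b(n_L)^2 .
\end{equation}

\subsection{Thinning as a change of index}\label{sec:thin}

Run the walk \eqref{walk} at rate $n_\ell/t$, and keep each index $k\ge1$ with probability $1/s$, independently of everything else. Let $\kappa_1<\kappa_2<\cdots$ be the kept indices, and put $\kappa_0=0$. The coupling of \cite{FKSS} merges the steps between consecutive kept indices into the coarse steps
\[
S'_i=\max_{\kappa_{i-1}<k\le\kappa_i}(V_{k-1}+S_k)-V_{\kappa_{i-1}},
\qquad I'_i=V_{\kappa_i}-V_{\kappa_{i-1}}-S'_i .
\]
This only regroups the terms of a sum and of a maximum. After $i$ coarse steps, the recursion \eqref{walk} has therefore reached $(V_{\kappa_i},J_{\kappa_i})$. Thus the coarse sample is the fine walk read at the index $K=\kappa_{n_{\ell-1}}$, and \eqref{embed} gives
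\begin{equation}\label{level}
Z_\ell=Y_{T_{n_\ell}}-Y_{T_K}.
\end{equation}

The pair $(T_{n_\ell},T_K)$ is independent of $X$. By the thinning theorem \cite[Chapter 5]{Kingman}, the kept arrivals form a Poisson process of rate $n_{\ell-1}/t$. Hence $Y_{T_K}$ does have the law of $F^{n_{\ell-1}}$, and \eqref{clock} applies to both times, giving
\begin{equation}\label{clock2}
\|T_{n_\ell}-T_K\|_2\le t\,n_\ell^{-1/2}+t\,n_{\ell-1}^{-1/2}=(1+\sqrt s)\,t\,n_\ell^{-1/2}.
\end{equation}
Finally, $K$ is a sum of $n_{\ell-1}$ geometric variables of mean $s$. The expected number of steps needed to compute $Z_\ell$ is therefore
\begin{equation}\label{cost}
\E[\max\{n_\ell,K\}]\le n_\ell+\E[K]=2n_\ell .
\end{equation}

A variant allowed in \cite{FKSS} continues after the first $n_\ell$ steps, if necessary, with steps drawn directly at the coarse rate. It takes at most $2n_\ell$ steps. It also gives the same law for $Z_\ell$, because the kept arrivals after $T_{n_\ell}$ form a fresh Poisson process of the coarse rate. So it needs no separate treatment.

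\section{Analysis of the two estimators}\label{sec:analysis}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $t,\mu,v,n_0,s$, on the cost of the elementary operations and, in statements about bounded variation, on $w$. The bounds proved in \cite{FKSS} also depend on such moments, and multiplying $X$ by a large constant shows that they must.

\subsection{The payoff at independent times}

\begin{lemma}\label{lem}
Assume {\rm(A1)} and {\rm(A2)}. Let $(\tau,\tau')$ be a pair of non-negative random variables, independent of $X$, with $\delta=\|\tau-\tau'\|_2<\infty$. Then
\begin{equation}\label{L2}
\E[(Y_\tau-Y_{\tau'})^2]\le32v\delta+8\mu^2\delta^2 .
\end{equation}
If $X$ has paths of bounded variation, then also
\begin{equation}\label{L1}
\E[|Y_\tau-Y_{\tau'}|]\le2w\delta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $u,h\ge0$ and let $R=\sup_{0\le r\le h}|X_{u+r}-X_u|$. On $[u,u+h]$ the path never exceeds $X_u+R$, so $\oX_u\le\oX_{u+h}\le\oX_u+R$. Also $|X_{u+h}-X_u|\le R$. By (A2),
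\begin{equation}\label{path}
|Y_{u+h}-Y_u|\le2R .
\end{equation}
Doob's inequality $\E[\sup_{r\le h}W_r^2]\le4\E[W_h^2]$, applied to the martingale $W_r=X_{u+r}-X_u-\mu r$, gives
\[
\E[R^2]\le2\,\E\Big[\sup_{r\le h}W_r^2\Big]+2\mu^2h^2\le8vh+2\mu^2h^2 .
\]
In the bounded variation case, $R$ is at most the total variation of $X$ on $[u,u+h]$, so $\E[R]\le wh$.

Now condition on $(\tau,\tau')$ and use these bounds with $u=\min\{\tau,\tau'\}$ and $h=|\tau-\tau'|$. Since $\E[h^2]=\delta^2$ and $\E[h]\le\delta$, both claims follow.
\end{proof}

\subsection{Explicit convergence rates}

The following is \cite[Theorem 4.6]{FKSS}. In the notation of that paper, part (i) says that the bias, variance and cost exponents can be taken to be $\alpha$, $\beta=1/2$ and $\gamma=1$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. Let $\alpha=1/4$ in general, and $\alpha=1/2$ if $X$ has paths of bounded variation.
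\begin{enumerate}
\item[\rm(i)] For all $n\ge1$ and $\ell\ge0$,
\[
\E[(F^n-Y_t)^2]\lesssim n^{-1/2},\qquad b(n)\lesssim n^{-\alpha},\qquad
\V[F^n]\lesssim1,\qquad \V[Z_\ell]\lesssim n_\ell^{-1/2}.
\]
The expected cost of one sample is $\lesssim n$ for $F^n$ and $\lesssim n_\ell$ for $Z_\ell$.
\item[\rm(ii)] For every $\nu\in\N$ one can choose $n,M$ and $L,M_0,\dots,M_L$ so that both estimators have expected cost $\lesssim\nu$ and
\[
\begin{array}{lll}
e(\FMC)\lesssim\nu^{-1/6},\quad & e(\FML)\lesssim\nu^{-1/4}\quad & \text{in general,}\\[1ex]
e(\FMC)\lesssim\nu^{-1/4},\quad & e(\FML)\lesssim\nu^{-1/3}\quad & \text{for paths of bounded variation.}
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We apply Lemma \ref{lem} to three pairs of times.
\begin{itemize}
\item For $(T_n,t)$ we have $\delta=tn^{-1/2}$ by \eqref{clock}. Then \eqref{L2} gives $b(n)^2\le\E[(F^n-Y_t)^2]\lesssim n^{-1/2}$. For paths of bounded variation, \eqref{L1} gives $b(n)\le2wt\,n^{-1/2}$.
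\item For $(T_n,0)$ we have $\delta\le2t$. As $Y_0$ is constant, $\V[F^n]\le\E[(F^n-Y_0)^2]\lesssim1$. This includes the bound on $\V[Z_0]$, since $n_0$ is fixed.
\item For $(T_{n_\ell},T_K)$ with $\ell\ge1$ we have $\delta\lesssim n_\ell^{-1/2}$ by \eqref{clock2}. By \eqref{level}, $\V[Z_\ell]\le\E[Z_\ell^2]\lesssim n_\ell^{-1/2}$.
\end{itemize}
The costs follow from (A3), because $F^n$ takes $n$ steps and $Z_\ell$ takes at most $2n_\ell$ steps on average, by \eqref{cost}.

\medskip
(ii) For the single-level method take $n=\lceil\nu^{1/(1+2\alpha)}\rceil$ and $M=\lceil\nu/n\rceil$. The cost is $\lesssim Mn\le\nu+n\le2\nu$, and \eqref{mseMC} gives
\[
e(\FMC)^2\lesssim\frac n\nu+n^{-2\alpha}\lesssim\nu^{-2\alpha/(1+2\alpha)} .
\]
For the multilevel method let $L\ge0$ be the least integer with $n_L\ge\nu^{2/(1+4\alpha)}$. Then $n_L\lesssim\nu^{2/(1+4\alpha)}\le\nu$, because $\alpha\ge1/4$. Take
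\[
M_\ell=\big\lceil\nu\,n_L^{-1/4}n_\ell^{-3/4}\big\rceil,\qquad 0\le\ell\le L .
\]
The geometric sums $\sum_{\ell\le L}n_\ell^{1/4}$ and $\sum_{\ell\le L}n_\ell$ are bounded by a constant times their last terms. Hence the expected cost is at most a constant times
\[
\sum_{\ell=0}^LM_\ell n_\ell\le\nu\,n_L^{-1/4}\sum_{\ell=0}^Ln_\ell^{1/4}+\sum_{\ell=0}^Ln_\ell\lesssim\nu ,
\]
and \eqref{mseML} gives
\[
e(\FML)^2\lesssim\frac{n_L^{1/4}}{\nu}\sum_{\ell=0}^Ln_\ell^{1/4}+n_L^{-2\alpha}
\lesssim\frac{n_L^{1/2}}{\nu}+n_L^{-2\alpha}\lesssim\nu^{-4\alpha/(1+4\alpha)} .
\]
Taking square roots and inserting $\alpha=1/4$ or $\alpha=1/2$ yields the four rates.
\end{proof}

The next two remarks are not needed for the theorem. The first shows that the simple bounds above lose nothing in the bias exponent. The second shows that \eqref{path} also gives rates between the two cases.

\begin{remark}
No bound on $b(n)$ with a constant depending only on $t,\mu,v$ can have an exponent larger than $1/4$. Given $n$, let $\varepsilon=t^{1/2}n^{-1/4}$ and $X_u=\varepsilon N_u-u/\varepsilon$, where $N$ is a Poisson process of rate $\varepsilon^{-2}$. Then $\mu=0$ and $v=1$. The payoff $F(x,y)=\operatorname{dist}(x+t/\varepsilon,\varepsilon\mathbb Z)$ satisfies (A2), and $Y_u=\varepsilon\operatorname{dist}((u-t)/\varepsilon^2,\mathbb Z)$. Hence
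\[
b(n)=t^{1/2}n^{-1/4}\,\E\big[\operatorname{dist}\big(\sqrt n\,(T_n-t)/t,\ \mathbb Z\big)\big].
\]
By the central limit theorem, the last expectation has a positive limit.
\end{remark}

\begin{remark}
Suppose in addition that $\sigma=0$ and $0<c=\int|x|^p\,\Pi(\mathrm dx)<\infty$ for some $p\in(1,2)$. The martingale $W$ in the proof of Lemma \ref{lem} is then a compensated sum of jumps. Use Doob's inequality for the part made of jumps of modulus at most $\varepsilon$, and total variation for the rest. For $h>0$ and $\varepsilon=(ch)^{1/p}$ this gives
\[
\E[R]\le|\mu|h+2(ch\,\varepsilon^{2-p})^{1/2}+2ch\,\varepsilon^{1-p}=|\mu|h+4(ch)^{1/p}.
\]
Small-time estimates of this kind go back to Millar \cite{Millar}; see also Luschgy and Pag\`es \cite{LP}. By \eqref{path} and Jensen's inequality, $\E[|Y_\tau-Y_{\tau'}|]\le2|\mu|\delta+8(c\delta)^{1/p}$. So we may take $\alpha=1/(2p)$, with constants that now also depend on $c$ and $p$. The proof of part (ii) works for every $\alpha\ge1/4$, and gives
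\[
e(\FMC)\lesssim\nu^{-1/(2+2p)},\qquad e(\FML)\lesssim\nu^{-1/(2+p)} .
\]
\end{remark}

It may be useful to compare the steps above with those of the original proof. In \cite[Lemma 4.4]{FKSS} the position and the supremum are estimated separately, the latter through distributional identities and duality. Inequality \eqref{path} replaces this. In \cite[Proposition 4.5]{FKSS} the mean absolute deviation of the gamma law is evaluated with incomplete gamma functions and Stirling's formula, whereas here its variance suffices. The bounded variation case is treated there with a first-moment maximal inequality and a decomposition of the martingale part into subordinators. Here it amounts to bounding $R$ by the total variation. The cost of thinning is found in \cite[Lemma 4.3]{FKSS} from a binomial sum, worked out for $s=2$, while \eqref{cost} covers every $s$. Lastly, the explicit sample sizes replace the two abstract theorems \cite[Theorems 4.1 and 4.2]{FKSS}, the second of which rests on the proof in Cliffe et al.\ \cite{CGST}.

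\section{The first arrival after time $t$}\label{sec:T}

The modified algorithm of \cite[Section 5]{FKSS} stops the walk at the first arrival after $t$, and takes the coarse sample at the first kept arrival after $t$. To run it one must draw the duration of each step together with the step. In this section we therefore understand (A3) to cover the triple $(\mathbf e(q),\oX_{\mathbf e(q)},X_{\mathbf e(q)})$, and all the notation refers to the modified samples. The next statement contains \cite[Theorem 5.3]{FKSS}, where the multilevel bound is given with $\log^2\nu$. The single logarithm is the usual one for this regime \cite{Giles}.

\begin{theorem}
Assume {\rm(A1)--(A3)}. For every integer $\nu\ge2$ the parameters of the modified estimators can be chosen so that their expected costs are $\lesssim\nu$ and
\[
e(\FMC)\lesssim\nu^{-1/4},\qquad e(\FML)\lesssim\nu^{-1/2}\log\nu .
\]
\end{theorem}

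\begin{proof}
By the thinning theorem, the coarse sample again has the law of $F^{n_{\ell-1}}$, so \eqref{mseML} holds. On a grid of rate $n/t$, the first arrival after $t$ exceeds $t$ by an exponential variable of mean $t/n$, whose $L^2$ norm is $\sqrt2\,t/n$. The same three applications of \eqref{L2} as before give
\[
b(n)\lesssim n^{-1/2},\qquad\V[F^n]\lesssim1,\qquad\V[Z_\ell]\lesssim n_\ell^{-1}.
\]
The expected number of steps is $n+1$ for $F^n$, and $n_\ell+s$ for $Z_\ell$ when $\ell\ge1$. The single-level bound now follows as in Theorem \ref{main}, with $\alpha=1/2$.

For the multilevel bound, let $L\ge0$ be the least integer with $n_L\ge\nu$, and take $M_\ell=\lceil\nu/((L+1)n_\ell)\rceil$. The expected cost is $\lesssim\nu+n_L\lesssim\nu$, and \eqref{mseML} gives
\[
e(\FML)^2\lesssim\frac{(L+1)^2}{\nu}+\frac1{n_L}\lesssim\frac{\log^2\nu}{\nu}.\qedhere
\]
\end{proof}

\end{document}
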